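\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\title{Highness and Computable Categoricity Relative to a Given Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\cat}{{}^\frown}
\newcommand{\uh}{{\upharpoonright}}
\DeclareMathOperator{\dom}{dom}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Given a computably enumerable set $D$, we ask whether the computable structures that are computably categorical relative to $D$ have an arithmetical description. We show that they do exactly when $D$ is high. If $D$ is high, their index set is $\Pi^0_5$, each of them has Scott rank at most $2$, and every computable structure has computable dimension $1$ or $\omega$ relative to $D$. If $D$ is not high, the index set is $\Pi^1_1$-complete, noncomputable Scott ranks occur, and so does every finite dimension.
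\end{abstract}

\maketitle

\section{Introduction}

A structure may have many computable presentations, and an algorithm that works for one of them need not transfer to another. The transfer is automatic when every two computable presentations are computably isomorphic, and such structures are called \emph{computably categorical}. Describing them is among the oldest problems in computable structure theory, and it can be posed for any oracle. The \emph{computable dimension of $\A$ relative to $D$} is the number of $D$-computable copies of $\A$ up to $D$-computable isomorphism. When this number is $1$, we say that $\A$ is \emph{computably categorical relative to $D$}. Write $\CC(D)$ for the set of indices of computable structures, in computable languages, with this property. By the \emph{Scott rank} of $\A$ we mean the least $\alpha$ such that, over some finite tuple of parameters, all automorphism orbits are defined by infinitary $\Sigma_\alpha$ formulas \cite{Mon15}.

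The two extremes are well understood, and they behave in opposite ways. Without an oracle, no description is possible. Downey, Kach, Lempp, Lewis-Pye, Montalb\'an and Turetsky \cite{DKLLMT} proved that $\CC(\emptyset)$ is $\Pi^1_1$-complete. Turetsky \cite{Tur20} built a computably categorical structure of noncomputable Scott rank, and Goncharov \cite{Gon80} showed that every finite dimension occurs. With a strong oracle, these phenomena disappear. Downey, Harrison-Trainor and Melnikov \cite{DHTM21} observed that if $D\geq_T\emptyset''$, then a computable structure is computably categorical relative to $D$ exactly when it has Scott rank $1$. McCoy \cite{McC02} showed that finite dimensions above $1$ do not survive full relativization.

Work on the oracles in between has concentrated on how one structure can gain and lose categoricity. In \cite{DHTM21} and in work of Villano \cite{Vil24}, c.e.\ degrees are built along which categoricity switches repeatedly. Gonzalez, Valenzuela Morales and Villano \cite{GVV26} then showed that every noncomputable c.e.\ set supports a switch in either direction. In that respect, all noncomputable c.e.\ degrees look alike. This leaves open where the notion itself turns from wild to tame. We settle this for the c.e.\ degrees. The dividing line is highness, the condition that $D'\geq_T\emptyset''$.

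\begin{theorem}\label{thm:high}
Let $D\leq_T\emptyset'$ be high.
\begin{enumerate}
\item $\CC(D)$ is $\Pi^0_5$.
\item Every computable structure that is computably categorical relative to $D$ has Scott rank at most $2$.
\item Every computable structure has computable dimension $1$ or $\omega$ relative to $D$.
\end{enumerate}
\end{theorem}

The closest earlier results concern $1$-decidable structures. Downey, Kach, Lempp and Turetsky \cite{DKLT13} proved that the computably categorical ones are relatively $\Delta^0_2$-categorical, and Fokina, Goncharov, Harizanov, Kudinov and Turetsky \cite{FGHKT} showed that their index set is $\Pi^0_4$-complete. Every computable structure is $1$-decidable relative to $\emptyset'$, so these results give (1) and (2) for $D=\emptyset'$. Our second theorem shows that, among the c.e.\ sets, the hypothesis of highness cannot be weakened at all.

\begin{theorem}\label{thm:nonhigh}
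Let $D$ be a c.e.\ set that is not high.
\begin{enumerate}
\item $\CC(D)$ is $\Pi^1_1$-complete.
\item Some computable structure of noncomputable Scott rank is computably categorical relative to $D$.
\item For every finite $n\geq1$, some computable structure has computable dimension $n$ relative to $D$.
\end{enumerate}
\end{theorem}

Thus each conclusion of Theorem \ref{thm:high} characterizes the high c.e.\ degrees. The case $D=\emptyset$ of Theorem \ref{thm:nonhigh} consists of the theorems of \cite{DKLLMT}, \cite{Tur20} and \cite{Gon80} quoted above. The general case does not follow by relativizing them, since that only produces $D$-computable structures. Finally, the bound on the Scott rank in Theorem \ref{thm:high} is exact. In particular, $\emptyset''$ cannot be replaced by $\emptyset'$ in the observation from \cite{DHTM21}.

\begin{theorem}\label{thm:sharp}
For every c.e.\ set $D$, some computable structure of Scott rank greater than $1$ is computably categorical relative to $D$.
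\end{theorem}

Both main proofs use Martin's theorem \cite{Mar66} that $D$ is high if and only if it computes a function dominating every computable function. For Theorem \ref{thm:high}, we use such a function to imitate $1$-decidability with finitely many errors, and then run a construction in the spirit of \cite{DKLT13}. For Theorem \ref{thm:nonhigh}, we code paths through a tree by translations of affine spaces over $\mathbb F_2$. This coding and the use of c.e.\ labels come from \cite{Tur20}, which builds on \cite{FT19}; a related coding is due to Morozov \cite{Mor93}. Our way of securing categoricity is different. The constructions of \cite{DKLLMT,Tur20} force each computable copy to keep step with the structure, whereas a copy computed from a noncomputable c.e.\ set can fall behind infinitely often. We let copies move, and we add automorphisms that absorb their movement. The main task is to do this without disturbing the coding.

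For background we refer to \cite{AK00,Soa87}. Sections 2, 3 and 4 prove Theorems \ref{thm:high}, \ref{thm:nonhigh} and \ref{thm:sharp}, in that order. Section 5 lists some questions.

\section{Theorem 1.1}

Say that a tuple $\bar c$ \emph{controls} $\A$ if, whenever every existential formula true of $\bar c\bar a$ is true of $\bar c\bar a'$, some automorphism of $\A$ sends $\bar c\bar a$ to $\bar c\bar a'$. We prove the following sharper statement.

\begin{theorem}\label{thm:alternative}
Let $D\leq_T\emptyset'$ be high and let $\A$ be a computable structure. Then one of the following holds.
\begin{enumerate}
\item Some $D$-computable copy of $\A$ is $D'$-computably isomorphic to $\A$ but not $D$-computably isomorphic to $\A$.
\item $\A$ is computably categorical relative to $D$, and some tuple controls $\A$.
\end{enumerate}
\end{theorem}

\subsection{Notation and definitions}
We may assume that $\A$ is relational with domain $\omega$. A \emph{position} is a finite injective map from $\omega$ to $\A$. A \emph{diagram} is a finite set of atomic and negated atomic formulas with numbers as constants. A position \emph{satisfies} a diagram if it is defined on all numbers mentioned and makes the formulas true in $\A$. It \emph{fits} the diagram if some position extending it satisfies the diagram. Fitting is a $\Sigma^0_1$ condition.

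Highness enters only through the next lemma.

\begin{lemma}\label{lem:test}
There is a $D$-computable function $F$ with the following property. Let $S$ be a computable map from binary strings to finite sets of $\Sigma^0_1$ statements, such that all members of $S(D\uh u)$ are true for every $u$. Then for almost every $u$, each member of $S(D\uh u)$ has a witness below $F(u)$.
\end{lemma}

\begin{proof}
Fix a computable approximation $(D_t)$ to $D$ and a dominant function $f\leq_T D$ with $f(m)\geq m$. Let $m(u)$ be the least $m\geq u$ such that $D_t\uh u=D\uh u$ for all $t\in[m,f(m)]$, and put $F(u)=f(m(u))$.

Given $S$, let $r(m)$ be the least $t\geq m$ such that for every $u\leq m$, either $D_{t'}\uh u$ is not constant for $t'\in[m,t]$, or all members of $S(D_m\uh u)$ have witnesses below $t$. If the first alternative never occurs, then $D_m\uh u=D\uh u$, so the second does. Hence $r$ is total and computable. For large $u$ we therefore have $r(m(u))\leq F(u)$. The choice of $m(u)$ rules out the first alternative, and the second is the desired conclusion.
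\end{proof}

Our construction uses $D$ as an oracle. To \emph{test} a $\Sigma^0_1$ statement after running for $u$ steps, and so after consulting only $D\uh u$, it searches for a witness below $F(u)$. If it finds one, the statement is \emph{confirmed}. Suppose that a family of tests can be recognized computably from the history of the construction, and that all statements in the family are true. Then all but finitely many of these tests are confirmed. To see this, apply Lemma \ref{lem:test} with $S(\sigma)$ the set of statements in the family whose tests begin within $|\sigma|$ steps on oracle $\sigma$.

\subsection{Requirements and informal description}
We try to build a $D$-computable copy $\B$ of $\A$ meeting the requirements
\[
P_e:\quad \Phi_e^D:\B\to\A\text{ is not an isomorphism.}
\]
The strategy for $P_e$ collects alternative ways of placing part of $\B$ inside $\A$, and keeps them all available. Before the diagram of $\B$ grows, it checks that $\Phi_e^D$ and the alternatives all fit the new diagram. If $\Phi_e^D$ seems not to fit, it lets the diagram grow. If $\Phi_e^D$ fits and an alternative seems not to, it moves to that alternative. Either move wins unless the test was mistaken. A strategy that never wins will have collected a back-and-forth system.

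\subsection{Formal strategies}
We maintain a growing diagram $\delta$ and a position $p$ satisfying it, both initially empty. Any position chosen at stage $s$ as a new or proposed value of $p$ is first enlarged, so that its domain contains $\dom p$ and both its domain and range contain $\{0,\dots,s\}$.

At each stage the \emph{active} strategies are $0,\dots,n-1$ for some $n$. An active strategy $e$ keeps a \emph{base} position $q_e$, and the values $p_e,\delta_e$ that $p,\delta$ had after its last action. It also keeps a finite list $L_e$ of positions, a finite piece $\psi_e$ of $\Phi_e^D$, and possibly a $\Sigma^0_1$ statement called its \emph{debt}. It is \emph{ready} at stage $s$ if $\Phi_e^D\uh\dom p_e$ converges within $s$ steps to a position satisfying $\delta_e$, and its debt, if any, has a witness below $s$. Stage $s$ has three steps.

\textbf{Step 1 (proposal).} If no active strategy is ready, let $e=n$ and let $p'$ extend $p$. Otherwise the least ready strategy $e$ \emph{takes a turn}. It erases its debt, sets $\psi_e=\Phi_e^D\uh\dom p_e$, and adds $p_e$ to $L_e$. It then takes its next position $r$ from a fixed list in which every position occurs infinitely often. If $r\supseteq q_e$, it tests whether $r$ fits $\delta$. If this is confirmed, let $p'$ be an extension of $r$ satisfying $\delta$. In all other cases let $p'$ extend $p$.

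Let $\delta'$ be $\delta$ together with all atomic and negated atomic formulas in the first $s$ symbols that $p'$ satisfies. To \emph{adopt} the proposal is to replace $(p,\delta)$ by $(p',\delta')$.

\textbf{Step 2 (review).} In increasing order, each active $i\leq e$ with $L_i\neq\emptyset$ does the following.
\begin{itemize}
\item[(a)] It tests whether $\psi_i$ fits $\delta'$. If this is not confirmed, the proposal is adopted and $i$ \emph{interrupts}.
\item[(b)] Otherwise it tests, one at a time, whether each $q\in L_i$ fits $\delta'$. The first such statement that is not confirmed becomes its debt. In that case $\delta$ is unchanged, $p$ becomes an extension of this $q$ satisfying $\delta$, and $i$ \emph{interrupts}.
\end{itemize}
An interruption empties $L_i$ and ends the review. If there is no interruption, the proposal is adopted.

\textbf{Step 3 (action).} The strategy that \emph{acts} is the one that interrupted, or $e$ if none did. If it is $n$, it becomes active with base $p$, an empty list and no debt. The acting strategy records the current $p$ and $\delta$, and all strategies of larger index become inactive.

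\subsection{Verification}

\begin{lemma}\label{lem:invariant}
If $e$ is active at the end of a stage, then $q_e\subseteq p_e\subseteq p$, and $p_j\subseteq q_e$ for all $j<e$. Each member of $L_e$ extends $q_e$, fits $\delta$, and has its domain inside $\dom\psi_e$.
\end{lemma}

\begin{proof}
We use induction on stages. The new value of $p$ extends the base of the acting strategy, and it extends the old value if that strategy is newly active. This gives the first sentence. A position enters $L_e$ as $p_e$, when it fits $\delta$ and has the same domain as $\psi_e$. The domain of $\psi_e$ only grows. Finally, $\delta$ is replaced by $\delta'$ only when every member of every surviving list has been confirmed to fit $\delta'$.
\end{proof}

In particular, the extension required in Step 2(b) always exists.

\begin{lemma}\label{lem:finite}
If every strategy acts finitely often, then Theorem \ref{thm:alternative}(1) holds.
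\end{lemma}

\begin{proof}
Some strategy acts at every stage, so each strategy is eventually active forever. A proposal is adopted at each activation, so the union of the diagrams is the atomic diagram of a $D$-computable structure $\B$. The final values of the $p_e$ form a chain. Their union is an isomorphism $g:\B\to\A$, and $g\leq_T D'$ because it is the limit of $p$.

Suppose that $\Phi_e^D:\B\to\A$ is an isomorphism, and consider the last action of $e$. If this action left a debt, the debt says that some $q\subseteq g$ fits a diagram $\delta'$. Here $\dom q\subseteq\dom\psi_e$, and $\psi_e\subseteq\Phi_e^D$ was confirmed to fit $\delta'$. Composing a witness for $\psi_e$ with the automorphism $g\circ(\Phi_e^D)^{-1}$ gives a witness for $q$, so the debt is true. Hence $e$ eventually becomes ready, and some strategy of index at most $e$ acts. Then $e$ acts again, either at once or on being reactivated, which is a contradiction.
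\end{proof}

\begin{lemma}[Main Verification Lemma]\label{lem:infinite}
If some strategy acts infinitely often, then some tuple controls $\A$.
\end{lemma}

\begin{proof}
Let $e$ be the least such strategy, and consider only the stages after its last activation. An interruption empties $L_e$, so $e$ takes infinitely many turns. By the definition of readiness, every adopted diagram is satisfied by arbitrarily large finite pieces of $\Phi_e^D$. Hence every value of $\psi_e$ fits every adopted diagram.

It follows that all statements tested by $e$ in Step 2 are true. In (a), an unconfirmed test causes $\delta'$ to be adopted. In (b), an unconfirmed statement becomes a debt, which is verified before the next turn. By Lemma \ref{lem:test}, almost all these tests are confirmed. So from some stage on, $e$ never interrupts, $L_e$ only grows, and all proposals of $e$ are adopted. The union of the diagrams is again the atomic diagram of a structure $\B$.

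Let $Q$ be the set of positions that extend $q_e$ and fit every adopted diagram. Its members are partial isomorphisms from $\B$ to $\A$, and $q_e\in Q$. Fix $r\in Q$. The tests of whether $r$ fits $\delta$ all concern true statements, so almost all are confirmed. Thus at arbitrarily late stages $s$, the new value of $p_e$ extends $r$ and has $\{0,\dots,s\}$ in its domain and range. It enters $L_e$ at the next turn and stays there, so it belongs to $Q$ by Lemma \ref{lem:invariant}. Therefore $Q$ is a back-and-forth system, and each of its members extends to an isomorphism.

Let $\bar c$ list the range of $q_e$, and suppose that every existential formula true of $\bar c\bar a$ is true of $\bar c\bar a'$. Take an isomorphism $g\supseteq q_e$. The map $r$ sending $g^{-1}(\bar c\bar a)$ to $\bar c\bar a'$ is a position extending $q_e$. It fits every adopted diagram, because $g$ satisfies these diagrams and fitting is expressed by an existential formula. So $r$ extends to an isomorphism $g'$, and $g'\circ g^{-1}$ sends $\bar c\bar a$ to $\bar c\bar a'$.
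\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alternative}]
Suppose that (1) fails. By Lemmas \ref{lem:finite} and \ref{lem:infinite}, some $\bar c$ controls $\A$. Let $\B$ be any $D$-computable copy of $\A$, and let $\bar d$ be the image of $\bar c$ under an isomorphism. Then $(\B,\bar d\bar b)\cong(\A,\bar c\bar a)$ if and only if every existential formula true of $\bar d\bar b$ is true of $\bar c\bar a$.

Let $S(\sigma)$ consist of the statements $\A\models\theta(\bar c\bar a)$, for those existential $\theta$ that are seen to hold of $\bar d\bar b$ within $|\sigma|$ steps on oracle $\sigma$. Ask whether all members of $S(D\uh u)$ have witnesses below $F(u)$. If $(\B,\bar d\bar b)\cong(\A,\bar c\bar a)$, the answer is yes for almost all $u$, by Lemma \ref{lem:test}. Otherwise it is no for almost all $u$. So $D'$ decides which pairs of tuples correspond under an isomorphism, and it builds an isomorphism by going back and forth. As (1) fails, there is also a $D$-computable one.
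\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:high}]
By Theorem \ref{thm:alternative}, $\A$ is computably categorical relative to $D$ if and only if every $D$-computable structure that is $D'$-computably isomorphic to $\A$ is $D$-computably isomorphic to $\A$. The hypothesis of this implication is $\Sigma^0_4(D)$ and its conclusion is $\Sigma^0_3(D)$. So the condition is $\Pi^0_4(D)$, and hence $\Pi^0_5$.

If $\bar c$ controls $\A$, then each orbit over $\bar c$ is defined by its universal type. This gives (2). For (3), we use Goncharov's theorem \cite{Gon82}: a structure with two computable copies that are $\emptyset'$-computably but not computably isomorphic has infinite computable dimension. Relativized to $D$, it shows that the dimension is $\omega$ in case (1) of Theorem \ref{thm:alternative}.
\end{proof}

\section{Theorem 1.2}

Theorem \ref{thm:nonhigh} will follow from the next result.

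\begin{theorem}\label{thm:coding}
Let $D$ be a c.e.\ set that is not high. Uniformly in a computable tree $T\subseteq\omega^{<\omega}$, there is a computable structure $\A_T$, with a two-element set $\{0,1\}$ named by a unary relation, such that the following hold.
\begin{enumerate}
\item $\A_T$ is computably categorical relative to $D$.
\item If $T$ has a path, then some automorphism of $\A_T$ exchanges $0$ and $1$.
\item If an automorphism $h$ exchanges $0$ and $1$, then $T$ has a path arithmetical in $h$.
\end{enumerate}
\end{theorem}

\subsection{Notation and definitions}
Fix a computable enumeration $(D_s)$ of $D$. We write $[s]$ for a computation run for $s$ steps with oracle $D_s$. If it converges, its use and all numbers occurring in its output are less than $s$. A use $u$ is \emph{correct} at stage $s$ if $D_s\uh u=D\uh u$. Note that $D$ can decide this.

All vector spaces are over $\mathbb F_2$. A \emph{system} consists of
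\begin{itemize}
\item a computable rooted tree $C$, with predecessor function $\beta\mapsto\beta^-$;
\item uniformly computable spaces $G_\beta$ for $\beta\in C$, and uniformly computable linear surjections $\pi:G_\beta\to G_{\beta^-}$;
\item a computable set of pairs $(t,\beta)\in\omega\times C$, called \emph{constraints}, with uniformly c.e.\ subspaces $E_{t,\beta}\subseteq G_\beta$.
\end{itemize}
An \emph{assignment} is a family of vectors $x_\beta\in G_\beta$ with $\pi(x_\beta)=x_{\beta^-}$. A \emph{right-hand side} is a function $c$ on the constraints with $c(t,\beta)\in G_\beta$. An assignment $x$ \emph{solves} $c$ if $x_\beta\in c(t,\beta)+E_{t,\beta}$ for every constraint.

The \emph{structure of the system} has a sort $V_\beta$ for each $\beta$, which is a copy of $G_\beta$. It has a function symbol for each translation of $V_\beta$ and for each map $\pi:V_\beta\to V_{\beta^-}$, but no symbols for addition or zero. For each constraint it has a further sort $L_{t,\beta}$, with a symbol for a function mapping $L_{t,\beta}$ bijectively onto $E_{t,\beta}\subseteq V_\beta$. We treat sorts as unary relations and functions as their graphs. Since the $E_{t,\beta}$ are uniformly c.e., this structure has a computable presentation.

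\begin{lemma}\label{lem:system}
The automorphisms of the structure of a system are given by translating each $V_\beta$ by $x_\beta$, where $x$ solves $0$. If every solvable $D$-computable right-hand side has a $D$-computable solution, then the structure is computably categorical relative to $D$.
\end{lemma}

\begin{proof}
A map of $V_\beta$ that commutes with all translations is a translation. A family of translations respects $\pi$ exactly when it is an assignment. It extends, uniquely, to $L_{t,\beta}$ exactly when it preserves $E_{t,\beta}$. This proves the first claim.

Let $\B$ be a $D$-computable copy. Starting at the root, choose $o_\beta\in V_\beta^{\B}$ with $\pi(o_\beta)=o_{\beta^-}$, and identify $g\in G_\beta$ with $o_\beta+g$. Let $c(t,\beta)$ be the image of the first element of $L_{t,\beta}^{\B}$. Then $c\leq_T D$, and the image of $L_{t,\beta}^{\B}$ is $c(t,\beta)+E_{t,\beta}$. As above, the isomorphisms onto $\B$ correspond to the solutions of $c$. So $c$ is solvable, and a $D$-computable solution gives a $D$-computable isomorphism.
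\end{proof}

We use the following spaces. A \emph{word} of length $k$ is a sequence of pairs of numbers $((b_1,m_1),\dots,(b_k,m_k))$. Its $j$th \emph{color} is $b_j$, and its \emph{trace} is $(m_1,\dots,m_k)$. Let $G_k$ be the space with the words of length $k$ as a basis, so that a vector is a finite set of words. In particular $G_0=\{0,1\}$. The linear map $\pi:G_{k+1}\to G_k$ deletes the last pair of each word. For $z\in G_i$ and $k\geq i$, let $z^{(k)}\in G_k$ be the result of padding each word of $z$ with pairs $(0,0)$.

\subsection{Requirements and tree of strategies}\label{sec:tree}
Regard $c_i=\Phi_i^D$ as a potential right-hand side. For $i\geq1$ we have the requirement
\[
S_i:\quad\text{if $c_i$ is total and solvable, then it has a $D$-computable solution.}
\]
The tree of strategies is $(\omega\cup\{\infty\})^{<\omega}$. Fix a computable injective coding $\eta\mapsto\#\eta$ that increases along branches. We use the tree as a pinball machine (see \cite{Soa87}), with \emph{balls} numbered $1,2,\dots$.

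Each node has a finite \emph{stack} of balls, and may also \emph{hold} one further ball. Each ball at a node carries a \emph{use} there. When a node \emph{passes} a ball, it raises the use of the ball to at least all uses in its stack, and puts the ball on top of the stack. It then offers a copy of the ball, with this use, to each of its children.

At the start of stage $s\geq1$, each node discards every held or stacked ball whose use $u$ has $D_s\uh u\neq D_{s-1}\uh u$. The root then passes ball $s$ with use $0$, and the other nodes act in order of length. A node that is holding a ball when its turn comes discards any ball offered to it at that stage. Otherwise offers are treated by the rules below.

Each node $\eta$ will \emph{propose a filter}, which governs its child $\eta\cat\infty$. Let $n$ be the height of the stack of $\eta\cat\infty$ just after the discards that start the current stage $s$, and let $t$ be the ball offered. In the first two kinds of filter, $\ell(t)$ is a number computed from the history of ball $t$ at the nodes $\preceq\eta$. A ball that is neither passed nor held is discarded.
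\begin{itemize}
\item The \emph{growth filter} for $\ell$ passes $t$ if $\ell(t)>n$.
\item The \emph{value filter} for $(\ell,v)$ passes $t$ if $\ell(t)=v$.
\item The \emph{totality filter} for a functional $\Gamma$ passes $t$ if $\Gamma^D(y)[s]$ converges for all $y\leq n$. It first raises the use of $t$ to cover these computations.
\item The \emph{deadline filter} for $(\Psi,e)$ holds $t$ until the first later stage $s'$ at which $\varphi_e(y)[s']$ converges for all $y\leq t$. If $\Psi^D(t)[s']$ converges, it writes the value on $t$, raises the use to cover this computation, and passes $t$. If not, it discards $t$.
\end{itemize}
For $m\in\omega$, the child $\eta\cat m$ takes an offered ball if $n\geq m$. It raises the use of the ball to at least that of the $m$th ball from the bottom of the stack of $\eta\cat\infty$, if $m>0$. It holds the ball until a later stage at which $n=m$, and then passes it. What a node does depends on only finitely many other nodes, so it can be computed.

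A ball is \emph{lost} for $\eta$ if some node $\preceq\eta$ discards it. It is \emph{permanent} at $\eta$ if $\eta$ passes it and never discards it, that is, passes it with a correct use. Let $R_\eta$ be the set of these balls. The \emph{true outcome} of $\eta$ is $|R_{\eta\cat\infty}|\in\omega\cup\{\infty\}$, and the filter proposed by $\eta$ \emph{succeeds} if this is $\infty$. Following true outcomes from the root gives the \emph{true path}, which is arithmetical. We call nodes on it \emph{true} and the others \emph{false}.

Every node passes balls in increasing order, and passes ball $t$ no earlier than stage $t$. Uses do not decrease up a stack or along a branch. So when a ball leaves a stack, the balls above it leave too, as do its copies at later nodes. Hence $R_{\eta'}\subseteq R_\eta$ for $\eta\preceq\eta'$, and we have the following fact.
\begin{itemize}
\item[(S)] Once $\eta$ has passed a ball $t\in R_\eta$, every smaller ball that is on the stack of $\eta$, or is held or stacked at a node $\succ\eta$, belongs to $R_\eta$.
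\end{itemize}

\subsection{Informal description of the construction}
Without the requirements, we would fix colors $b_1,b_2,\dots$ and let $U_k$ be the span of the words of length $k$ with these colors and with trace in $T$. Infinitely many constraints would together force the $k$th vector of a solution of $0$ into $U_k$. A solution that is nonzero at the root would then give a path.

To meet $S_i$, we choose a candidate solution $z$. We wait for an assignment $a_t$ that satisfies the constraints numbered $t$ for $c_i$, and we put $a_t+z$ into their subspaces. Then $z$ satisfies these constraints as well.

There are three difficulties. First, a change in $D$ may produce a new $a_t$, and we must then give up the constraint. As $D$ is not high, a suitable deadline lets infinitely many constraints survive. Second, the added vectors could create solutions that do not come from paths. We prevent this by thinning out the balls before choosing $z$ and the next color. Third, false nodes leave constraints behind. Each false branch leaves only finitely many, $D$ can bound them, and they do not restrict words of large color.

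\subsection{Formal strategies}
Along each branch, filters are proposed by a program that runs in \emph{rounds}. It makes one proposal at each node, and interprets the outcome $\infty$ as success and every other outcome as failure. The root and the nodes at which a round ends are \emph{checkpoints}. The \emph{rank} of a checkpoint is the number of rounds completed.

Let $C$ be the tree of checkpoints, and let $G_\beta=G_k$ for $\beta$ of rank $k$. The constraints are the pairs $(t,\beta)$ with $\beta$ of positive rank and $t\geq\#\beta$. We let $\A_T$ be the structure of this system, and $\{0,1\}$ its sort at the root.

The functional $\Psi_i^D(t)$ first computes $c_i(t,\beta)$ for all constraints numbered $t$. It then searches for an assignment $a$ on the checkpoints of code at most $t$ that satisfies $a(\beta)\in c_i(t,\beta)+E_{t,\beta}$ for all these constraints. It outputs the first one found. If $c_i$ is total and solvable, then $\Psi_i^D$ is total.

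Index $i\geq1$ may be \emph{read} in round $i$. In that case, every ball $t$ passed by the checkpoint ending that round has an apparent value $a^i_t$ of $\Psi_i^D(t)$ written on it. The index may then be \emph{adopted} in round $i+1$, with a \emph{base} $z_i\in G_i$. Round $i+1$ also chooses a color $b_i$. All these choices are determined by the branch.

\subsubsection{The subspaces}
Let $\beta$ have rank $k\geq1$, and let $\beta_0\prec\dots\prec\beta_k=\beta$ be the checkpoints leading to it. For $j<k$, let $U_j$ be the span of the words of length $j$ with colors $b_1,\dots,b_j$ and trace in $T$. The subspace $E_{t,\beta}$ is spanned by the following vectors.
\begin{itemize}
\item[(E1)] All words $\nu$ of length $k$ with $\pi(\nu)\in U_{k-1}$.
\item[(E2)] For $1\leq j\leq k$, if $\beta_{j-1}$ passes $t$ at stage $s$, all words of length $k$ whose $j$th color exceeds $s$.
\item[(E3)] For each adopted $i<k$, if $\beta_i$ passes $t$, the vector $a^i_t(\beta)+z_i^{(k)}$.
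\item[(E4)] If $t$ is lost for $\beta$, all of $G_k$.
\end{itemize}
For a ball $t$ passed by $\beta_{k-1}$, let $\rho_t:G_k\to G_k$ be the linear map that deletes the words listed in (E2). Each fixed vector is left unchanged by $\rho_t$ for all large $t$.

Suppose that $t$ is not held forever by a node $\preceq\beta$. Then $D$ can decide membership in $E_{t,\beta}$, by a procedure uniform in $t$ and $\beta$. It follows $t$ until $t$ is lost or is passed by $\beta$, and in the second case checks whether the use is correct. If $t\notin R_\beta$, the subspace is $G_k$. If $t\in R_\beta$, it is spanned by a known computable set of words and finitely many known vectors.

Call $z\in G_k$ \emph{valid} at $\beta$ if, for every constraint $(t,\beta_j)$ with $1\leq j\leq k$, the projection of $z$ to $G_j$ lies in $c_k(t,\beta_j)+E_{t,\beta_j}$. We express this as a $\Pi^0_1(D)$ statement using the procedure above. Then ``$z$ is valid'' and ``no vector is valid'' are $\Pi^0_2(D)$ statements. To \emph{ask} such a statement is to propose the totality filter for a functional that is total on oracle $D$ exactly when the statement holds.

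\subsubsection{Round $k+1$}
The round starts at a checkpoint $\beta$ of rank $k$. If $k=0$, it begins with Step 3. Otherwise let $I$ be the set of adopted indices below $k$. For a ball $t\geq\#\beta$ passed by $\beta$, put
\[
w^i_t=\rho_t(a^i_t(\beta))+z_i^{(k)}\quad(i\in I),\qquad
w^k_t=\rho_t(a^k_t(\beta))\quad(\text{if $k$ was read}).
\]
For smaller balls, let these vectors be $0$. For each set $J$ of the indices just listed, put $w^J_t=\sum_{i\in J}w^i_t$. The \emph{code function} of $J$ sends $t$ to the code of $w^J_t$, under a fixed computable bijection of $G_k$ with $\omega$. The \emph{color function} of $J$ sends $t$ to the largest last color of a word in $w^J_t$, or to $0$ if there is none.

\textbf{Step 1 (thinning).} Treat each of these finitely many functions $\ell$ in turn. Propose the growth filter for $\ell$. If it fails, propose the value filters for $(\ell,0),(\ell,1),\dots$ until one succeeds, and record that $\ell$ is \emph{constant} with this value.

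\textbf{Step 2 (base and color).} If $k$ was read, proceed as follows.
\begin{itemize}
\item[(a)] For each $J\ni k$ whose code function is constant, ask whether the vector so coded is valid at $\beta$. If one of them is, adopt $k$ with the first such vector as $z_k$.
\item[(b)] Otherwise ask whether no vector is valid. If there is a valid vector, find one by asking about each vector in turn, and adopt $k$ with it as $z_k$.
\end{itemize}
Whether or not $k$ was read, choose $b_k$ larger than the values of all constant color functions. If $k$ was adopted, make $b_k$ also larger than all colors occurring in $z_k$.

\textbf{Step 3 (reading).} Propose the totality filter for $\Psi_{k+1}$. If it fails, end the round at the resulting child. If it succeeds, propose the deadline filters for $(\Psi_{k+1},0),(\Psi_{k+1},1),\dots$ until one succeeds. End the round at the child governed by that filter. In this case $k+1$ has been read.

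The functionals in these proposals refer to the construction itself, but at each stage they are run for only finitely many steps. The recursion theorem therefore provides their indices, uniformly in $T$. The tree $C$ depends only on the flow of the program, so it is computable.

\subsection{Verification}
The first two lemmas hold for every c.e.\ set $D$ and every computable choice of proposals.

\begin{lemma}\label{lem:truepath}
Let $\eta$ be true.
\begin{enumerate}
\item $R_\eta$ is infinite and $D$-computable, and every ball outside $R_\eta$ is lost for $\eta$.
\item Suppose that the true outcome of $\eta$ is $m\in\omega$. At all late enough stages, $\eta\cat m$ takes any offered ball unless it is already holding one, and every ball of $R_\eta$ held or stacked at $\eta\cat m$ belongs to $R_{\eta\cat m}$.
\item There is a $D$-computable function $B$ such that, for each false outcome $o$, every ball $t>B(o)$ is lost for $\eta\cat o$.
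\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear for the root. Assuming (1) for $\eta$, we prove (2), (3), and (1) for the true child. Write $\xi=\eta\cat\infty$.

Suppose that $|R_\xi|=m$ is finite, and consider the stages after $\xi$ has passed its permanent balls. The height $n$ of its stack is then always at least $m$. It equals $m$ infinitely often, because a ball in position $m+1$ is eventually discarded together with all balls above it. So $\eta\cat m$ takes every offered ball when it is free, and holds no ball forever.

Any ball at $\eta\cat m$ whose use was raised to that of a nonpermanent ball of $\xi$ has already been discarded. By (S) and induction up the stack of $\eta\cat m$, every ball of $R_\eta$ that is now held or stacked there is, or will be, passed with a correct use. This proves (2). Whenever a late ball of $R_\eta$ is offered, $\eta\cat m$ either takes it or is holding a smaller ball, which is in $R_\eta$ by (S). Hence $R_{\eta\cat m}$ is infinite.

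If $R_\xi$ is infinite, then $\xi$ holds no ball forever, since it would discard all later ones. In either case, we decide whether $t$ is permanent at the true child by waiting until it is lost or passed, and then checking its use. This proves (1).

For (3), if $\xi$ is false, then all but finitely many balls are lost for it. If $m>|R_\xi|$, every ball taken by $\eta\cat m$ receives an incorrect use, so all balls are lost for $\eta\cat m$. Now let $m<|R_\xi|$. Using $D$, find a stage after which $\xi$ has $m+1$ permanent balls on its stack, and a ball $t\in R_\eta$ passed by $\eta$ later. From that stage on, $\eta\cat m$ passes nothing. When $t$ is offered, $\eta\cat m$ takes it or is holding a smaller ball of $R_\eta$. That ball has a correct use, so it is held forever, and we may put $B(m)=t$. If $R_\xi$ is infinite, this procedure treats every $m$. Otherwise only finitely many outcomes need a nonzero bound.
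\end{proof}

\begin{lemma}\label{lem:filters}
Let $\eta$ be true.
\begin{enumerate}
\item A growth filter for $\ell$ proposed by $\eta$ succeeds if and only if $\ell$ is unbounded on $R_\eta$. In that case $\ell$ tends to infinity on $R_{\eta\cat\infty}$.
\item A value filter for $(\ell,v)$ succeeds if and only if $\ell$ takes the value $v$ infinitely often on $R_\eta$.
\item A totality filter for $\Gamma$ succeeds if and only if $\Gamma^D$ is total.
\end{enumerate}
\end{lemma}

\begin{proof}
The first two kinds of filter introduce no new uses. By (S), when a ball of $R_\eta$ is offered, the stack consists of permanent balls, and the offered ball is permanent if it is passed. This gives (1) and (2).

If $\Gamma^D(y)$ diverges, no ball passed when $n\geq y$ is permanent, so the filter fails. Suppose that $\Gamma^D$ is total and that the filter has only $m$ permanent balls. Take a stage at which a ball of $R_\eta$ is offered, after these $m$ balls have been passed and $\Gamma^D(0),\dots,\Gamma^D(m)$ have converged with correct uses. At the end of this stage there is a ball in position $m+1$. It is in $R_\eta$ by (S). The computations it relies on are uninjured, so they are the correct ones. Thus it is permanent, which is a contradiction.
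\end{proof}

The next lemma is the only place where we use that $D$ is not high.

\begin{lemma}\label{lem:deadline}
Let $\Psi^D$ be total. Suppose that successive true nodes, starting at $\eta$, propose the deadline filters for $(\Psi,0),(\Psi,1),\dots$ until one succeeds. Then one does succeed.
\end{lemma}

\begin{proof}
Let $f(t)$ be the least $s>t$ such that $\Psi^D(y)[s]$ converges with correct use for all $y\leq t$. Let $g(s)$ be the least element of $R_\eta$ above $s$. Both functions are $D$-computable and nondecreasing. By Martin's theorem, there is a total $\varphi_e$ that is not dominated by $f\circ g\circ f$.

Suppose that the filters for $0,\dots,e$ all fail. Let $\eta=\eta_0\prec\dots\prec\eta_e$ be the true nodes proposing them, and let $\xi=\eta_e\cat\infty$. Consider the stage at which $\eta$ passes a large ball $t\in R_\eta$. Let $t'$ be the least among $t$ and the balls held by $\eta_1,\dots,\eta_e,\xi$ after the discards that start this stage. By (S), $t'\in R_\eta$. Balls cannot overtake one another, so no node of this list beyond the present location of $t'$ is occupied before $t'$ reaches it. By Lemma \ref{lem:truepath}(2), $t'$ is permanent at $\eta_e$ and is held by $\xi$ until its deadline. This is a stage $s\geq t$ with $s>\varphi_e(y)$ for all $y\leq t'$.

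We claim that $s<f(t')$. Otherwise $\xi$ passes $t'$ with a correct computation of $\Psi^D(t')$. The balls below it on the stack are in $R_{\eta_e}$ by (S). Their computations are uninjured at stage $s\geq f(t')$, so these are correct too. Hence $t'$ is permanent at $\xi$. This is impossible for large $t$, since $R_\xi$ is finite.

Now take $t=g(f(y))$ for large $y$. Then $f(t')>s\geq t>f(y)$, so $t'>y$. Therefore
\[
\varphi_e(y)<s<f(t')\leq f(g(f(y)))
\]
for all large $y$, contrary to the choice of $e$.
\end{proof}

\begin{lemma}\label{lem:rounds}
Along the true path, every round ends and every question is answered correctly.
\end{lemma}

\begin{proof}
Suppose that a growth filter in Step 1 fails. Then $\ell$ is bounded on the current set of permanent balls. Each failed value filter excludes one value from occurring infinitely often on the later sets, which are infinite. So some value filter succeeds. In Step 2, an index $k$ that was read has $\Psi_k^D$, and hence $c_k$, total. By Lemma \ref{lem:truepath}(1), our $\Pi^0_1(D)$ statement expresses validity correctly. So the questions are answered correctly by Lemma \ref{lem:filters}(3), and the step ends. Step 3 ends by Lemma \ref{lem:deadline}.
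\end{proof}

Let $\alpha_0\prec\alpha_1\prec\cdots$ be the true checkpoints, and write $R_k$ for $R_{\alpha_k}$. From now on $b_k$, $z_k$ and $U_k$ refer to the true path. A \emph{side cone at $\alpha_k$} is the set of checkpoints $\succeq\beta$, where $\beta$ is a false checkpoint with $\beta^-=\alpha_k$. The side cones partition the false checkpoints.

\begin{lemma}\label{lem:side}
Fix $k$ and a solvable $D$-computable right-hand side $c$. Given $g\in G_k$ and a side cone at $\alpha_k$, we can compute from $D$ an assignment on that cone that projects to $g$ and satisfies all constraints on the cone.
\end{lemma}

\begin{proof}
Let $\beta$ be the least node of the cone. It extends a false child of one of the finitely many true nodes $\eta$ with $\alpha_k\preceq\eta\prec\alpha_{k+1}$. By Lemma \ref{lem:truepath}(3), $D$ computes from $\beta$ a bound $B$ such that every ball $t>B$ is lost for $\beta$. By (E4), only the finitely many constraints $(t,\gamma)$ with $\#\gamma\leq t\leq B$ matter on the cone.

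Let $x$ solve $c$, and take $b$ larger than all stages at which $\alpha_k$ passes a ball $t\leq B$. Form $h\in G_{k+1}$ by appending $(b,0)$ to every word of $g+x_{\alpha_k}$. Each ball $t\leq B$ is lost for $\alpha_k$ or passed by it. So by (E4) or (E2), $h^{(j)}\in E_{t,\gamma}$ for every constraint $(t,\gamma)$ on the cone, where $j$ is the rank of $\gamma$. Thus $\gamma\mapsto x_\gamma+h^{(j)}$ is an assignment of the required kind.

To compute one, search for suitable values at $\beta$ and at the finitely many checkpoints of the cone with code at most $B$. Extend to the rest of the cone by padding.
\end{proof}

\begin{lemma}\label{lem:categorical}
Every requirement $S_i$ is met.
\end{lemma}

\begin{proof}
Suppose that $c_i$ is total and solvable. Then $\Psi_i^D$ is total, so $i$ is read. The value of any solution at $\alpha_i$ is valid, so $i$ is adopted with a valid base $z_i$.

At $\alpha_0,\dots,\alpha_i$, let $x$ be given by the projections of $z_i$. These satisfy their constraints by validity. On the side cones at $\alpha_0,\dots,\alpha_i$, use Lemma \ref{lem:side}. At each remaining checkpoint $\gamma\succeq\alpha_{i+1}$, of rank $k$, put $x_\gamma=z_i^{(k)}$. This is a $D$-computable assignment.

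Consider a constraint $(t,\gamma)$ with $\gamma\succeq\alpha_{i+1}$. If $t\notin R_i$, it is trivial by (E4). If $t\in R_i$, then $a^i_t$ is the true value of $\Psi_i^D(t)$, so $a^i_t(\gamma)\in c_i(t,\gamma)+E_{t,\gamma}$. By (E3), the same holds for $z_i^{(k)}$.
\end{proof}

It remains to see that the vectors added by (E3) have not spoiled the coding.

\begin{lemma}[Main Verification Lemma]\label{lem:main}
If $T$ has a path, then $0$ has a solution $x$ with $x_{\alpha_0}=1$. Conversely, from any such solution and the true path we can compute a path through $T$.
\end{lemma}

\begin{proof}
Given a path $Y$, let $x_{\alpha_k}$ be the word with colors $b_1,\dots,b_k$ and trace $Y\uh k$. By (E1), it satisfies the constraints at $\alpha_k$. Extend to the side cones by Lemma \ref{lem:side}.

Conversely, let $x$ solve $0$, and write $x_k=x_{\alpha_k}$. For $k\geq1$ and large $t\in R_{k+1}$, use the notation of round $k+1$. Let $W^-_{k,t}$ be the span of the $w^i_t$ for $i\in I$. Let $W_{k,t}$ be the span of $W^-_{k,t}$ and $w^k_t+z_k$ if $k$ is adopted, and let $W_{k,t}=W^-_{k,t}$ otherwise.

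If $i\leq k$ was read, all colors occurring in $a^i_t$ are below the stage at which $\alpha_k$ passes $t$. So whether $\rho_t$ deletes a word of $a^i_t(\alpha_{k+1})$ depends only on its first $k$ pairs. Hence
\begin{equation}\label{eq:commute}
\pi\bigl(\rho_t(a^i_t(\alpha_{k+1}))\bigr)=\rho_t(a^i_t(\alpha_k)).
\end{equation}
In particular $\pi(W^-_{k,t})=W_{k-1,t}$ for $k\geq2$, while $W^-_{1,t}=0$.

For $t\in R_{k+1}$, the subspace $E_{t,\alpha_{k+1}}$ is spanned by (E1)--(E3). Apply $\pi\circ\rho_t$ to the inclusion $x_{k+1}\in E_{t,\alpha_{k+1}}$. For large $t$, the map $\rho_t$ fixes $x_{k+1}$ and the padded bases, so \eqref{eq:commute} gives
\begin{equation}\label{eq:span}
x_k\in U_k+W_{k,t}\qquad\text{for almost all }t\in R_{k+1}.
\end{equation}

By Step 1, each code function and each color function is constant or tends to infinity on $R_{k+1}$. This yields the following.
\begin{itemize}
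\item[$(*_k)$] Fix $M$. For almost all $t\in R_{k+1}$, a vector of $W_{k,t}$ whose last colors are all at most $M$ contains no word with last color $b_k$.
\end{itemize}
Indeed, the vector has the form $w^J_t$ or $w^J_t+z_k$. For large $t$, the bound $M$ forces the color function of $J$ to be constant. All last colors of the vector are then below $b_k$, by Step 2.

Let $u_k$ be the set of words in $x_k$ with last color $b_k$, and let $d_k=x_k+u_k$. By \eqref{eq:span}, write $x_k=u+w$ with $u\in U_k$ and $w\in W_{k,t}$. The last colors of $w=x_k+u$ are bounded independently of $t$. So for large $t$, $(*_k)$ gives $u=u_k$ and $w=d_k$. Thus $u_k\in U_k$, and $d_k\in W_{k,t}$ for almost all $t\in R_{k+1}$.

We claim that in fact $d_k\in W^-_{k,t}$ for almost all $t\in R_{k+1}$. This is clear if $k$ is not adopted. If it is adopted in Step 2(a), then $z_k=w^J_t$ for some $J\ni k$. Then $w^k_t+z_k=w^{J\setminus\{k\}}_t$, so $W_{k,t}=W^-_{k,t}$.

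Suppose that $k$ is adopted in Step 2(b) and that the claim fails. Then for some $J\ni k$ we have $w^J_t=z_k+d_k$ for infinitely many $t\in R_{k+1}$. So the code function of $J$ is constant, and its value codes $z_k+d_k$. The projections of $x_k$ lie in all the subspaces $E_{t,\alpha_j}$ with $j\leq k$, and by (E1) so do those of $u_k$. The same then holds for $d_k$. Since $z_k$ is valid, so is $z_k+d_k$. But then $k$ would have been adopted in Step 2(a). This proves the claim.

For $k=1$ the claim gives $d_1=0$, so $x_0=\pi(u_1)$. For $k\geq2$ it gives $\pi(d_k)\in W_{k-1,t}$ for infinitely many $t\in R_k$. By $(*_{k-1})$, no word of $\pi(d_k)$ has last color $b_{k-1}$, whereas every word of $\pi(u_k)$ does. As $x_{k-1}=\pi(u_k)+\pi(d_k)$, we conclude that
\[
u_{k-1}=\pi(u_k).
\]
If $x_0=1$, then $u_1\neq0$, and each word of $u_{k-1}$ extends to a word of $u_k$. Choosing such extensions one after another, and taking traces, gives a path through $T$.
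\end{proof}

Theorem \ref{thm:coding} now follows from Lemmas \ref{lem:system}, \ref{lem:categorical} and \ref{lem:main}, since the true path is arithmetical.

\begin{proof}[Proof of Theorem \ref{thm:nonhigh}]
Write $(\A_T,j)$ for $\A_T$ with the element $j\in\{0,1\}$ named by a new unary relation. By Theorem \ref{thm:coding}(1), every $D$-computable copy of $(\A_T,0)$ is $D$-computably isomorphic to $(\A_T,0)$ or to $(\A_T,1)$. If $T$ has no path, then these two structures are not isomorphic, so $(\A_T,0)$ is computably categorical relative to $D$. If $T$ has a path but no hyperarithmetic path, then they are isomorphic, but not by a hyperarithmetic map. In that case $(\A_T,0)$ has dimension $2$ relative to $D$.

Fix a computable tree $H$ with a path but no hyperarithmetic path (see \cite{AK00}). Given a computable tree $T$, the levelwise product $T\times H$ has no hyperarithmetic path, and it has a path exactly when $T$ does. So $T\mapsto(\A_{T\times H},0)$ reduces well-foundedness to $\CC(D)$. The set $\CC(D)$ is $\Pi^1_1$ by its definition, which proves (1).

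A computable structure of computable Scott rank has a hyperarithmetic orbit relation (see \cite[Proposition 1]{Tur20}). Any two of its elements in the same orbit are then related by a hyperarithmetic automorphism. So $\A_H$ has noncomputable Scott rank, which proves (2).

For (3) with $n\geq2$, take the disjoint union of $n-1$ copies of $(\A_H,0)$, with an equivalence relation whose classes are the copies. A $D$-computable copy of it is determined up to $D$-computable isomorphism by how many classes are $D$-computably isomorphic to $(\A_H,1)$. This number is invariant and takes all values $0,\dots,n-1$.
\end{proof}

\section{Theorem 1.3}

Here $D$ is any c.e.\ set. No deadlines are needed, because we only need each constraint to omit a single basis vector.

\subsection{Formal strategies}
Use the tree of Section \ref{sec:tree}, with each node of length $i$ proposing the totality filter for $\Phi_i$. Let $C$ consist of a root, carrying the zero space, and one child for each node $\eta$ of the tree of strategies. Each $G_\eta$ has basis $\mathbf e_0,\mathbf e_1,\dots$. The constraints are the pairs $(t,\eta)$ with $t\geq\#\eta$.

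Each constraint has a marker, initially at $t$. At a stage $s\geq t$, suppose that the marker is at $m$. If $\Phi_i^D(t,\eta)[s]$ converges to a vector involving $\mathbf e_m$, for some $i<|\eta|$ with $\eta(i)=\infty$, move the marker to $s$. Then put into $E_{t,\eta}$ all $\mathbf e_j$ with $j\leq s$, except the one at the marker. If ball $t$ is lost for $\eta$, put in everything. Let $\A$ be the structure of this system.

\subsection{Verification}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $c=\Phi_i^D$ be total, with a solution $x$. By Lemma \ref{lem:filters}(3), the true node $\xi$ of length $i+1$ ends in $\infty$. For $\eta\succeq\xi$, the marker rule ensures that $c(t,\eta)\in E_{t,\eta}$, so the value $0$ satisfies all constraints at $\eta$. For the finitely many $\eta\prec\xi$, use $x_\eta$. Every other node extends a false child of some node $\prec\xi$. By Lemma \ref{lem:truepath}(3), $D$ can bound its nontrivial constraints and search for a vector satisfying them. So $c$ has a $D$-computable solution. By Lemma \ref{lem:system}, $\A$ is computably categorical relative to $D$.

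Given a tuple $\bar c$, choose a true $\eta$ such that $\bar c$ avoids $V_\eta$ and all the sorts $L_{t,\eta}$. The functions that $\eta$ guesses to be total are total, so the marker of each $(t,\eta)$ settles at some $m(t)\geq t$. Thus $\mathbf e_{m(t)}\notin E_{t,\eta}$ for every $t\in R_\eta$ with $t\geq\#\eta$, and such an $\mathbf e_{m(t)}$ is not in the orbit of $0\in V_\eta$.

Let $\theta(\bar c,v)$ be an existential formula true of $0\in V_\eta$. It mentions the symbols of only finitely many constraints at $\eta$, and each of their subspaces omits at most one basis vector. For large $t\in R_\eta$, translation by $\mathbf e_{m(t)}$ therefore extends to an automorphism, fixing $\bar c$, of the reduct of $\A$ to the symbols of $\theta$. So $\theta$ also holds of $\mathbf e_{m(t)}$. Hence the orbit of $0$ over $\bar c$ is not $\Sigma_1$-definable.
\end{proof}

\section{Open Questions and Future Work}
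Theorem \ref{thm:high} gives only an upper bound on the index set. The calculation in \cite{FGHKT} suggests that it may be exact.

\begin{question}
Is $\CC(D)$ $\Pi^0_5$-complete for every high c.e.\ set $D$?
\end{question}

Theorem \ref{thm:high} covers all high $\Delta^0_2$ sets. The proof of Theorem \ref{thm:nonhigh}, however, uses that an approximation to a c.e.\ set never returns to a value it has left.

\begin{question}
Is $\CC(D)$ $\Pi^1_1$-complete for every $\Delta^0_2$ set $D$ that is not high?
\end{question}

Finally, our structures are built for one oracle at a time. It would be interesting to know how large a set of oracles a single structure of high rank can serve.

\begin{question}
Is there a computable structure of noncomputable Scott rank that is computably categorical relative to almost every oracle?
\end{question}

\begin{thebibliography}{DKLLMT15}

\bibitem[AK00]{AK00}
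C. J. Ash and J. F. Knight, \emph{Computable Structures and the Hyperarithmetical Hierarchy}, North-Holland, 2000.

\bibitem[DHTM21]{DHTM21}
R. Downey, M. Harrison-Trainor and A. Melnikov, Relativizing computable categoricity, \emph{Proc. Amer. Math. Soc.} 149 (2021), 3999--4013.

\bibitem[DKLLMT15]{DKLLMT}
R. Downey, A. Kach, S. Lempp, A. Lewis-Pye, A. Montalb\'an and D. Turetsky, The complexity of computable categoricity, \emph{Adv. Math.} 268 (2015), 423--466.

\bibitem[DKLT13]{DKLT13}
R. Downey, A. Kach, S. Lempp and D. Turetsky, Computable categoricity versus relative computable categoricity, \emph{Fund. Math.} 221 (2013), 129--159.

\bibitem[FGHKT15]{FGHKT}
E. Fokina, S. Goncharov, V. Harizanov, O. Kudinov and D. Turetsky, Index sets for $n$-decidable structures categorical relative to $m$-decidable presentations, \emph{Algebra and Logic} 54 (2015), 336--341.

\bibitem[FT19]{FT19}
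J. N. Y. Franklin and D. Turetsky, Taking the path computably traveled, \emph{J. Logic Comput.} 29 (2019), 969--973.

\bibitem[Gon80]{Gon80}
S. S. Goncharov, The problem of the number of non-self-equivalent constructivizations, \emph{Algebra i Logika} 19 (1980), 621--639.

\bibitem[Gon82]{Gon82}
S. S. Goncharov, Limit equivalent constructivizations, \emph{Trudy Inst. Mat.} 2, Nauka, Novosibirsk, 1982, 4--12.

\bibitem[GVV26]{GVV26}
D. Gonzalez, J. J. Valenzuela Morales and J. D. Villano, Switching categoricity behavior with a given degree, arXiv:2609.21047.

\bibitem[Mar66]{Mar66}
D. A. Martin, Classes of recursively enumerable sets and degrees of unsolvability, \emph{Z. Math. Logik Grundlag. Math.} 12 (1966), 295--310.

\bibitem[McC02]{McC02}
C. F. D. McCoy, Finite computable dimension does not relativize, \emph{Arch. Math. Logic} 41 (2002), 309--320.

\bibitem[Mon15]{Mon15}
A. Montalb\'an, A robuster Scott rank, \emph{Proc. Amer. Math. Soc.} 143 (2015), 5427--5436.

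\bibitem[Mor93]{Mor93}
A. S. Morozov, Functional trees and automorphisms of models, \emph{Algebra and Logic} 32 (1993), 28--38.

\bibitem[Soa87]{Soa87}
R. I. Soare, \emph{Recursively Enumerable Sets and Degrees}, Springer, 1987.

\bibitem[Tur20]{Tur20}
D. Turetsky, Coding in the automorphism group of a computably categorical structure, \emph{J. Math. Log.} 20 (2020), 2050016; arXiv:1905.07850.

\bibitem[Vil24]{Vil24}
J. D. Villano, Computable categoricity relative to a c.e.\ degree, arXiv:2401.06641.

\end{thebibliography}

\end{document}
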